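\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title{Non-Round Willmore Hyperspheres in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n \geq 3$, we construct infinitely many conformally distinct Willmore immersions of $S^n$ into $\RR^{n+1}$. They have no umbilic points.
\end{abstract}

\maketitle


\section{Introduction}

The Willmore energy of an immersion $F$ of a closed $n$-dimensional manifold $\Sigma$ into $\RR^{n+1}$ is
\begin{equation}
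\label{willmore}
\WW(F) = \int_\Sigma |A^\circ|^n \, d\mu,
\end{equation}
where $A^\circ$ is the trace-free part of the second fundamental form and $d\mu$ is the induced measure. This integral is unchanged by a conformal change of the ambient metric~\cite{C}, and its critical points are called Willmore hypersurfaces. When $n=2$, they are the classical Willmore surfaces. When $n \geq 3$, they solve a fourth order equation that degenerates at the umbilic points, where $A^\circ = 0$ (see~\cite{PW}, \cite{W}, \cite{L}). On a hypersurface without umbilic points, $\WW$ is a constant multiple of the volume of the M\"obius metric, so the critical points are the minimal hypersurfaces of M\"obius geometry~\cite{W}. The round sphere has zero energy and is Willmore in every dimension. We show that it is never the only Willmore hypersphere.

\begin{theorem}
\label{thm:1}
Let $n \geq 3$, and write $n = p+q+1$ with $p,q \geq 1$. For each integer $j \geq 1$, there is a smooth Willmore immersion $F_j : S^n \to \RR^{n+1}$, equivariant under $O(p+1) \times O(q+1)$, with the following properties.
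\begin{enumerate}
\item $F_j$ has no umbilic points and is not an embedding.
\item $c\,j \leq \WW(F_j) \leq C j$, where $c,C>0$ depend only on $p$ and $q$.
\item If $p$ and $q$ are even, the Gauss map of $F_j$ has degree $1-4j$.
\end{enumerate}
In particular, for every $n \geq 3$ there are infinitely many Willmore hyperspheres in $\RR^{n+1}$, no two of which are related by a M\"obius transformation. For every odd $n \geq 5$, they occur in infinitely many regular homotopy classes.
\end{theorem}

In 1984, Bryant~\cite{B} classified the Willmore spheres in $\RR^3$. Besides the round ones, there are infinitely many families, obtained by inverting complete minimal surfaces with planar ends. His proof rests on a holomorphic quartic differential, a tool that is not available in higher dimensions. The closed examples we know of with $n \geq 3$ come from two sources. The first is isoparametric hypersurfaces: Guo, Li, and Wang~\cite{GLW} found a Willmore product $S^m \times S^{n-m}$ for each $m$, and Li~\cite{L} determined which isoparametric hypersurfaces are Willmore. (For higher codimension, see Tang and Yan~\cite{TY}.) The second is closed curves that are critical for a power of their curvature. Following the work of Langer and Singer~\cite{LS1} on tori, Arroyo, Garay, and Menc\'ia~\cite{AGM} used such curves to construct rotational examples of type $S^1 \times S^{n-1}$. These constructions give only one non-round hypersphere: Cartan's minimal hypersurface in $S^4$ is Willmore, and it is covered eight times by $S^3$. As far as we know, the existence of a non-round Willmore hypersphere was open for every $n \geq 4$.

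The hypersurfaces in Theorem~\ref{thm:1} are swept out by a curve that runs from one axis of a quadrant to the other and makes $j$ loops on the way. Hsiang, Teng, and Yu~\cite{HTY} and Hsiang~\cite{H} used the same symmetry to find immersed hyperspheres of constant mean curvature. We obtain our curve by minimizing the energy with the total turning held fixed. This is a familiar device for elastic curves~\cite{LS2}, and direct methods have also been applied to Willmore surfaces of revolution with boundary~\cite{DDG}. The work here is to show that the loops survive in the limit and that the minimizer is smooth, although the equation degenerates at umbilic points and is singular on the axes.

In Section~\ref{profile}, we use conformal invariance to place the curve in a flat strip, with coordinates $(\tau,\theta) \in \RR \times [0,\frac{\pi}{2}]$. The energy does not involve $\tau$, and it controls a weight that is infinite on both edges of the strip. We deduce that a curve of bounded energy has bounded length and cannot turn around near an edge.

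In Section~\ref{minimizer}, we construct the minimizer. Since its endpoints are free to slide in the $\tau$-direction, the Euler--Lagrange equations contain one multiplier instead of two. That multiplier must vanish at an umbilic point, and a Gronwall argument then shows that one umbilic point would make the whole hypersurface round.

In Section~\ref{axes}, we follow the minimizer to the edges of the strip. There the equation reduces to one of Riccati type, whose limit has two rest points. We rule out one of them, and we show that the other corresponds to a smooth, non-umbilic cap. The proof of Theorem~\ref{thm:1} is assembled in Section~\ref{proof}, and a lemma on singular differential equations is proved in the appendix.

\begin{remark}
The hypothesis $n \geq 3$ is needed to have $p,q \geq 1$, and the theorem is false without it, since every immersed two-sphere in $\RR^3$ has an umbilic point. Bryant's classification also shows that an embedded Willmore sphere in $\RR^3$ is round. We do not decide whether this remains true for $n \geq 3$.
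\end{remark}


\section{The Profile Curve}
\label{profile}

In this section we express $\WW$ as an integral along a curve, and we describe the curves whose energy is bounded. Throughout the paper, $p,q \geq 1$ are fixed and $n=p+q+1$. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $p$ and $q$.

\subsection{The energy of a profile}

Write the points of $\RR^{n+1} \setminus \{0\}$ as
$$e^{\tau} (\sin \theta \, \xi, \cos \theta \, \eta), \qquad \tau \in \RR, \quad \theta \in [0,\tfrac{\pi}{2}], \quad \xi \in S^p, \quad \eta \in S^q.$$
The Euclidean metric is conformal to the metric of the cylinder $\RR \times S^n$,
$$d\tau^2 + d\theta^2 + \sin^2 \theta \, g_{S^p} + \cos^2 \theta \, g_{S^q},$$
and we compute $\WW$ in the cylinder. Consider a curve $(\tau(s),\theta(s))$ with
$$\tau' = \sin \varphi, \qquad \theta' = \cos \varphi.$$
Its orbit under $O(p+1) \times O(q+1)$ is a hypersurface with unit normal $\nu = \cos \varphi \, \partial_\tau - \sin \varphi \, \partial_\theta$. The principal curvatures are $\varphi'$, $\sin \varphi \cot \theta$, and $-\sin \varphi \tan \theta$, with multiplicities $1$, $p$, and $q$. Set
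$$w = \sin^p \theta \cos^q \theta, \qquad \chi = \frac{1}{\sin \theta \cos \theta}, \qquad \gamma = \frac{\sqrt{npq}}{n-1},$$
$$M = \frac{p \cot \theta - q \tan \theta}{n-1}, \qquad N = \gamma \chi.$$
The last $n-1$ principal curvatures have average $M \sin \varphi$, and therefore
$$|A^\circ|^2 = \frac{n-1}{n} (\varphi' - M \sin \varphi)^2 + \frac{pq}{n-1} \chi^2 \sin^2 \varphi = \frac{n-1}{n} \rho^2,$$
where
\begin{equation}
\label{rho}
\rho = \sqrt{k^2 + N^2 \sin^2 \varphi}, \qquad k = \varphi' - M \sin \varphi.
\end{equation}
Thus $\WW = \left( \frac{n-1}{n} \right)^{n/2} |S^p| \, |S^q| \, E$, with
\begin{equation}
\label{energy}
E = \int L(\theta,\varphi,\varphi') \, ds, \qquad L = w \rho^n.
\end{equation}

For $j \geq 1$, let $\PP_j$ be the set of continuous functions $\varphi : [0,\ell] \to \RR$, where the length $\ell>0$ is allowed to vary, such that:
\begin{itemize}
\item $\varphi$ is locally of class $W^{1,n}$ on $(0,\ell)$, with $\varphi(0) = 0$ and $\varphi(\ell) = 2 \pi j$;
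\item $\theta(s) = \int_0^s \cos \varphi$ satisfies $0 < \theta < \frac{\pi}{2}$ on $(0,\ell)$ and $\theta(\ell) = \frac{\pi}{2}$;
\item $E(\varphi) < \infty$.
\end{itemize}
We call such a function a profile. No condition is placed on $\tau(s) = \int_0^s \sin \varphi$.

The two ends of a profile play the same role. Indeed, replacing $\varphi(s)$ by $2 \pi j - \varphi(\ell - s)$ and $\theta(s)$ by $\frac{\pi}{2} - \theta(\ell - s)$ gives a profile with the same energy for the problem in which $p$ and $q$ are exchanged.

\subsection{Estimates for bounded energy}

Let $d(\theta) = \min \{ \theta, \frac{\pi}{2} - \theta \}$, and let
$$\Lambda = w \chi^{n-1} = \frac{1}{\sin^q \theta \cos^p \theta}.$$
Because $p,q \geq 1$, we have $\Lambda \geq \chi \geq 1/d$ and $\chi \geq 2$. Since $|M| \leq \chi$, it follows from~(\ref{rho}) that
\begin{equation}
\label{rho:lower}
|\varphi'| + \chi |\sin \varphi| \leq C \rho,
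\end{equation}
and hence
\begin{equation}
\label{L:lower}
L \geq c \, \Lambda \, |\sin \varphi|^{n-1} \left( |\varphi'| + \chi |\sin \varphi| \right).
\end{equation}

\begin{claim}
\label{claim:inf}
$\PP_j$ is non-empty, and $c\,j \leq \inf_{\PP_j} E \leq Cj$.
\end{claim}
\begin{proof}
By~(\ref{L:lower}), every profile satisfies
$$E \geq c \int_0^\ell |\sin \varphi|^{n-1} |\varphi'| \, ds \geq c \int_0^{2 \pi j} |\sin t|^{n-1} \, dt,$$
which is the lower bound. For the upper bound, take $\varphi = 0$ on $[0,\frac{\pi}{4}]$, let $\varphi$ increase at rate $2$ until it reaches $2 \pi j$, and keep it constant for a further length $\frac{\pi}{4}$. On the middle interval, the curve goes $j$ times around a circle on which $|\theta - \frac{\pi}{4}| \leq \frac{1}{2}$. The other two intervals have zero energy.
\end{proof}

\begin{claim}
\label{claim:interval}
Let $\varphi \in \PP_j$, let $I \subset (0,\ell)$ be a compact interval, and set $\varepsilon = \max_I |\sin \varphi|$. Then
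$$\int_I L \, ds \geq c \, \varepsilon^n \left( \min_I \Lambda \right) \min \left\{ 1, \, |I| \min_I \chi \right\}.$$
\end{claim}
\begin{proof}
If $|\sin \varphi| \geq \varepsilon/2$ on $I$, we use the second term in~(\ref{L:lower}). Otherwise $|\sin \varphi|$ takes both values $\varepsilon/2$ and $\varepsilon$ on $I$, and we use the first term together with $\left| (|\sin \varphi|^n)' \right| \leq n |\sin \varphi|^{n-1} |\varphi'|$.
\end{proof}

\begin{lemma}
\label{lemma:bounds}
If $\varphi \in \PP_j$, then $\ell \leq C(1+E)$, and
\begin{equation}
\label{sin:bound}
|\sin \varphi(s)|^n \leq C E \, d(\theta(s)) \qquad \textrm{for } s \in [0,\ell].
\end{equation}
\end{lemma}
\begin{proof}
Let $I \subset (0,\ell)$ be a compact interval of length $2$. If $|\sin \varphi| \leq \frac{1}{2}$ on $I$, then $\theta$ is monotone on $I$ and changes by at least $\sqrt{3} > \frac{\pi}{2}$, which is impossible. By Claim~\ref{claim:interval}, $I$ therefore carries energy at least $c$. This bounds $\ell$.

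Now fix $s_0 \in (0,\ell)$, and set $d_0 = d(\theta(s_0))$ and $I = [s_0, s_0 + \frac{1}{2} d_0]$. Since $|\theta'| \leq 1$, we have $I \subset (0,\ell)$ and $d(\theta) \leq \frac{3}{2} d_0$ on $I$. Thus $\Lambda \geq \chi \geq \frac{2}{3 d_0}$ on $I$, and Claim~\ref{claim:interval} gives $E \geq c \, |\sin \varphi(s_0)|^n / d_0$.
\end{proof}

\begin{proposition}
\label{prop:shape}
For each $E_0>0$, there exists $\delta \in (0,\frac{\pi}{4})$ with the following property. If $\varphi \in \PP_j$ and $E(\varphi) \leq E_0$, then the set where $d(\theta) < \delta$ consists of two intervals $[0,s_-)$ and $(s_+,\ell]$, and
$$|\varphi| \leq \frac{\pi}{6} \ \textrm{ on } [0,s_-], \qquad |\varphi - 2 \pi j| \leq \frac{\pi}{6} \ \textrm{ on } [s_+,\ell].$$
In particular,
\begin{equation}
\label{d:lower}
d(\theta(s)) \geq \min \left\{ \delta, \frac{s}{2}, \frac{\ell - s}{2} \right\}.
\end{equation}
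\end{proposition}
\begin{proof}
Use~(\ref{sin:bound}) to choose $\delta$ so that $|\sin \varphi| \leq \frac{1}{2}$ wherever $d(\theta) \leq \delta$. Then $\theta$ is strictly monotone on each component of $\{ d(\theta) < \delta \}$. If a component contained neither $0$ nor $\ell$, then $\theta$ would take the same value at both of its endpoints. So there are exactly two components. The bounds on $\varphi$ follow from continuity and the values $\varphi(0)$ and $\varphi(\ell)$. They give $\theta' \geq \frac{1}{2}$ on both components, which implies~(\ref{d:lower}).
\end{proof}


\section{The Minimizing Profile}
\label{minimizer}

We now fix $j \geq 1$. We first show that $E$ attains its infimum on $\PP_j$, and then that the minimizer is smooth and free of umbilic points on $(0,\ell)$.

\subsection{Existence}

\begin{proposition}
\label{prop:exist}
There is a profile $\varphi \in \PP_j$ with $E(\varphi) = \inf_{\PP_j} E$.
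\end{proposition}
\begin{proof}
Let $\varphi_i : [0,\ell_i] \to \RR$ be a minimizing sequence. We have $\ell_i \geq \frac{\pi}{2}$, so by Lemma~\ref{lemma:bounds} we may assume that $\ell_i \to \ell \in (0,\infty)$. Regard $\varphi_i$ and $\theta_i$ as functions on $[0,\ell]$ by a linear change of variable, and denote the new functions by $\tilde{\varphi}_i$ and $\tilde{\theta}_i$.

By~(\ref{d:lower}), on each compact subinterval of $(0,\ell)$ the functions $\tilde{\theta}_i$ stay in a fixed compact subset of $(0,\frac{\pi}{2})$. By~(\ref{rho:lower}), the derivatives $\tilde{\varphi}_i'$ are bounded in $L^n$ on such a subinterval. Proposition~\ref{prop:shape} and~(\ref{sin:bound}) show that
$$|\tilde{\varphi}_i(s)| \leq C' s^{1/n}, \qquad |\tilde{\varphi}_i(\ell - s) - 2 \pi j| \leq C' s^{1/n}$$
for small $s$, uniformly in $i$. Hence a subsequence converges uniformly on $[0,\ell]$, and weakly in $W^{1,n}$ on compact subintervals of $(0,\ell)$, to a function $\varphi$ with $\varphi(0) = 0$ and $\varphi(\ell) = 2 \pi j$. The functions $\tilde{\theta}_i$ converge uniformly to $\theta = \int_0^s \cos \varphi$. Thus $\theta(\ell) = \frac{\pi}{2}$, and $\theta$ satisfies~(\ref{d:lower}).

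Finally, $E$ is the $n$th power of the $L^n$ norm of the vector $w^{1/n} (k, N \sin \varphi)$. After the change of variable, these vectors converge weakly in $L^n$ on compact subintervals. Lower semicontinuity of the norm gives $E(\varphi) \leq \liminf E(\varphi_i)$.
\end{proof}

For the rest of the paper, $\varphi$ is this minimizer.

\subsection{Absence of umbilic points}

Let $P$ be the derivative of $L(\theta,\varphi,\varphi')$ with respect to its last argument, so that
\begin{equation}
\label{P}
P = n w \rho^{n-2} k.
\end{equation}

\begin{lemma}
\label{lemma:EL}
Let $J = [s_1,s_2] \subset (0,\ell)$. Then $\varphi$ and $P$ are of class $C^1$ on $J$, and there is a function $\lambda \in C^1(J)$ such that
\begin{eqnarray}
\lambda' & = & L_\theta, \label{EL:1} \\
P' & = & L_\varphi + \lambda \sin \varphi, \label{EL:2} \\
\lambda \cos \varphi & = & L - P \varphi'. \label{EL:3}
\end{eqnarray}
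Moreover, $\varphi$ is smooth wherever $\rho > 0$.
\end{lemma}
\begin{proof}
Let $\psi$ and $\omega$ be small smooth functions supported in the interior of $J$. Consider the curve with tangent angle $\varphi + \psi$ and speed $1 + \omega$. Its $\theta$-coordinate is $\hat{\theta}(s) = \int_0^s (1+\omega) \cos (\varphi + \psi)$, and its energy is
$$\int_0^\ell L \left( \hat{\theta}, \varphi + \psi, \frac{\varphi' + \psi'}{1+\omega} \right) (1+\omega) \, ds.$$
After reparametrization by arc length, this curve defines an element of $\PP_j$ provided the single constraint $\hat{\theta}(s_2) = \theta(s_2)$ holds. The linearization of $\hat{\theta}$ is
$$\Theta(s) = \int_{s_1}^s (\omega \cos \varphi - \psi \sin \varphi).$$
Since $\cos \varphi$ and $\sin \varphi$ have no common zero, $\Theta(s_2)$ is a non-zero linear functional of $(\psi,\omega)$.

On $J$, the quantities $L$, $|L_\theta|$, $|L_\varphi|$, $|P|$, and $|P \varphi'|$ are bounded by a multiple of $1 + |\varphi'|^n$. So the energy is of class $C^1$ on every finite-dimensional family of pairs $(\psi,\omega)$. By the Lagrange multiplier rule, there is a constant $\lambda_0$ such that
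$$\int_J \left[ L_\theta \Theta + L_\varphi \psi + P \psi' + (L - P \varphi') \omega \right] ds = \lambda_0 \Theta(s_2)$$
for all $\psi$ and $\omega$. Set $\lambda(s) = \lambda_0 - \int_s^{s_2} L_\theta$. By Fubini's theorem, the identity becomes
$$\int_J \left[ (L_\varphi + \lambda \sin \varphi) \psi + P \psi' + (L - P \varphi' - \lambda \cos \varphi) \omega \right] ds = 0.$$
Thus $\lambda$ and $P$ are absolutely continuous, and~(\ref{EL:1})--(\ref{EL:3}) hold almost everywhere.

For fixed $\theta$ and $\varphi$, the right side of~(\ref{P}) is a strictly increasing function of $k$ that maps $\RR$ onto $\RR$. Hence $\varphi'$ is a continuous function of $(\theta,\varphi,P)$. It follows that $\varphi$, and then $\lambda$ and $P$, are of class $C^1$. Where $\rho>0$, we have $\partial P / \partial k > 0$, so $\varphi'$ is a smooth function of $(\theta,\varphi,P)$. There $(\theta,\varphi,P,\lambda)$ solves a smooth first order system, and $\varphi$ is smooth.
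\end{proof}

If $\tau(\ell)$ had been prescribed, a second multiplier would appear in~(\ref{EL:2}) and~(\ref{EL:3}). The next proof depends on its absence.

\begin{proposition}
\label{prop:umbilic}
$\rho > 0$ on $(0,\ell)$. In particular, $\varphi$ is smooth on $(0,\ell)$.
\end{proposition}
\begin{proof}
Suppose $\rho(s_0) = 0$ for some $s_0 \in (0,\ell)$. Then $\sin \varphi(s_0) = 0$ and $P(s_0) = 0$. Choose a compact interval $J \subset (0,\ell)$ around $s_0$ on which $|\cos \varphi| \geq \frac{1}{2}$ and $\rho \leq 1$. In this proof, the constants may depend on $J$.

By~(\ref{rho:lower}) and~(\ref{P}), we have $|\varphi'| \leq C \rho$ and $|P| \leq C \rho^{n-1}$. Equation~(\ref{EL:3}) then gives $|\lambda| \leq C \rho^n$. Since
$$L_\varphi = n w \rho^{n-2} \left( N^2 \sin \varphi - M k \right) \cos \varphi,$$
equation~(\ref{EL:2}) gives $|P'| \leq C \rho^{n-1}$. Consider the Lipschitz function
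$$Z = |P| + |\sin \varphi|^{n-1}.$$
The estimates above show that $|Z'| \leq C \rho^{n-1}$ almost everywhere. On the other hand, $|P| \geq c |k|^{n-1}$, and so $\rho^{n-1} \leq C Z$. Therefore $|Z'| \leq CZ$ on $J$. As $Z(s_0) = 0$, Gronwall's inequality shows that $Z$, and with it $\rho$, vanishes on $J$.

The zero set of $\rho$ is thus open and closed in $(0,\ell)$. If it were all of $(0,\ell)$, then $\sin \varphi$ would vanish identically and $\varphi$ would be constant. This contradicts $\varphi(\ell) - \varphi(0) = 2 \pi j$.
\end{proof}


\section{Reaching the Axes}
\label{axes}

In this section we study the minimizer as $\theta \to 0$. By Proposition~\ref{prop:shape}, we may use $\theta \in (0,\delta)$ as a parameter on the initial arc. We regard $u = \sin \varphi$ as a function of $\theta$, and we write a dot for $\frac{d}{d\theta}$. Then $|u| \leq \frac{1}{2}$, and $u \to 0$ as $\theta \to 0$.

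\begin{proposition}
\label{prop:axis}
For small $\theta$, we have $u(\theta) = \theta \, v(\theta^2)$, where $v(t)$ is smooth up to $t=0$ and $v(0) \neq 0$. Moreover, $\rho$ has a positive limit as $\theta \to 0$.
\end{proposition}

The proof uses two claims. The first allows us to divide by $u$.

\begin{claim}
$u \neq 0$ on $(0,\delta)$.
\end{claim}
\begin{proof}
Suppose $u(\theta_1) = 0$. Then $\varphi = 0$ at this point, and we can replace the arc between $\theta = 0$ and $\theta = \theta_1$ by a segment on which $\varphi = 0$. The result is again a profile in $\PP_j$. The segment has zero energy, while the arc has positive energy by Proposition~\ref{prop:umbilic}. This contradicts minimality.
\end{proof}

Since $\varphi' = \dot{u}$ and $ds = (1-u^2)^{-1/2} d\theta$, the energy of the initial arc is
$$\int_0^\delta \left( k^2 + N^2 u^2 \right)^{n/2} \frac{w \, d\theta}{\sqrt{1-u^2}}, \qquad k = \dot{u} - M u.$$
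Small compactly supported changes of $u$ give profiles in $\PP_j$, so $u$ solves the Euler--Lagrange equation of this integral. The integral is even in $u$, and we may assume in the following calculations that $u>0$. Set
$$y = \frac{k}{Nu}, \qquad e = \frac{u^2}{1-u^2}, \qquad S = (1+y^2)^{\frac{n-2}{2}}, \qquad D = \frac{\Lambda u^{n-1}}{\sqrt{1-u^2}}.$$
Then
\begin{equation}
\label{u:eq}
\frac{\dot{u}}{u} = M + Ny.
\end{equation}
After division by $n \gamma^{n-1}$, the Euler--Lagrange equation reads
$$\frac{d}{d\theta} (y S D) = S D \left( N - My + \frac{e}{n} N (1+y^2) \right).$$
We expand the left side using
$$\frac{d}{d\theta} (yS) = S \, \frac{1+(n-1)y^2}{1+y^2} \, \dot{y}, \qquad \frac{\dot{D}}{D} = \frac{\dot{\Lambda}}{\Lambda} + (n-1+e)(M+Ny),$$
and we obtain
\begin{eqnarray}
\label{riccati}
\frac{1+(n-1)y^2}{1+y^2} \, \dot{y} & = & N \left( 1 - (n-1) y^2 \right) - \left( nM + \frac{\dot{\Lambda}}{\Lambda} \right) y \\
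& & + \, e \left( \frac{N}{n} (1+y^2) - My - Ny^2 \right). \nonumber
\end{eqnarray}

The functions $\theta N$, $\theta M$, and $\theta \dot{\Lambda} / \Lambda$ are smooth functions of $\theta^2$. Their values at $\theta = 0$ are $\gamma$, $\frac{p}{n-1}$, and $-q$. The polynomial
$$\gamma \left( 1 - (n-1) y^2 \right) - \left( \frac{np}{n-1} - q \right) y$$
has the roots
$$y_+ = \frac{q}{(n-1) \gamma} > 0, \qquad y_- = - \frac{\gamma}{q} < 0.$$
So, in the variable $x = \log \theta$, equation~(\ref{riccati}) takes the form
\begin{equation}
\label{y:eq}
\frac{dy}{dx} = \frac{1+y^2}{1+(n-1)y^2} \Big[ -(n-1) \gamma (y-y_+)(y-y_-) + R \Big],
\end{equation}
where $|R| \leq C (\theta^2 + u^2)(1+y^2)$. The fraction in~(\ref{y:eq}) lies between $\frac{1}{n-1}$ and $1$. By~(\ref{u:eq}), the two roots correspond to the growth rates
\begin{equation}
\label{rates}
\frac{p}{n-1} + \gamma y_+ = 1, \qquad \frac{p}{n-1} + \gamma y_- = - \frac{p}{(n-1)^2}
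\end{equation}
for $u$ as a power of $\theta$.

\begin{claim}
\label{claim:y}
$y \to y_+$ as $\theta \to 0$.
\end{claim}
\begin{proof}
Fix $\varepsilon > 0$ with $\varepsilon < \frac{1}{2}(y_+ - y_-)$ and $\gamma \varepsilon < p/(n-1)^2$. Since $u \to 0$, equation~(\ref{y:eq}) provides $x_0$ and $c_\varepsilon > 0$ such that, for $x \leq x_0$,
$$\frac{dy}{dx} \leq - c_\varepsilon (1+y^2) \ \textrm{ if } y \geq y_+ + \varepsilon, \qquad \frac{dy}{dx} \geq c_\varepsilon \ \textrm{ if } y_- + \varepsilon \leq y \leq y_+ - \varepsilon.$$

Suppose $y(x_1) \geq y_+ + \varepsilon$ for some $x_1 \leq x_0$. As $x$ decreases from $x_1$, the first inequality forces $y$ to reach $+\infty$ at a finite value of $x$. This is impossible, because $u \neq 0$.

Suppose instead that $y(x_1) \leq y_+ - \varepsilon$ for some $x_1 \leq x_0$. By the second inequality, $y \leq y_- + \varepsilon < 0$ for all sufficiently negative $x$. We have $\theta M \leq \frac{p}{n-1}$ and $\theta N \geq \gamma$, so~(\ref{u:eq}) and~(\ref{rates}) give
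$$\frac{d \log u}{dx} \leq - \frac{p}{(n-1)^2} + \gamma \varepsilon < 0$$
for these $x$. Then $u$ increases as $\theta$ decreases to $0$, which contradicts $u \to 0$.

We conclude that $|y - y_+| < \varepsilon$ for $x \leq x_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:axis}]
By Claim~\ref{claim:y}, (\ref{u:eq}), and~(\ref{rates}), we have $\frac{d \log u}{dx} \to 1$ as $x \to -\infty$. In particular, $u^2 = O(\theta)$. The function $\zeta = y - y_+$ is bounded near $x = -\infty$, and by~(\ref{y:eq}) it satisfies
$$\frac{d \zeta}{dx} = - b(x) \zeta + O(e^x),$$
where $b(x)$ tends to a positive limit $b_0$ as $x \to -\infty$. Integrating this linear equation from $-\infty$ gives $\zeta = O(\theta)$. Now set $v = u/\theta$. Then
$$\frac{d \log v}{dx} = \theta M + \theta N y - 1 = O(\theta),$$
and so $v = v_0 + O(\theta)$ for some $v_0 > 0$.

Let $t = \theta^2$ and $U = (v,y)$, and note that $u^2 = t v^2$. Equations~(\ref{u:eq}) and~(\ref{riccati}) form a system $t \, \frac{dU}{dt} = f(t,U)$, where $f$ is smooth near $(0,U_0)$ and $U_0 = (v_0,y_+)$. We have
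$$f(0,U_0) = 0, \qquad D_U f(0,U_0) = \frac{1}{2} \begin{pmatrix} 0 & \gamma v_0 \\ 0 & -b_0 \end{pmatrix}, \qquad U - U_0 = O(t^{1/2}).$$
By Lemma~\ref{lemma:appendix}, $U$ is a smooth function of $t$ up to $t=0$. Finally,
$$\rho = N u \sqrt{1+y^2} \to \gamma v_0 \sqrt{1+y_+^2} > 0$$
as $\theta \to 0$.
\end{proof}

By the symmetry noted in Section~\ref{profile}, Proposition~\ref{prop:axis} also holds at the other end of the profile, with $\frac{\pi}{2} - \theta$ in place of $\theta$.


\section{Immersed Willmore Hyperspheres}
\label{proof}

We can now pass from the minimizing profile to a hypersurface. Choose a diffeomorphism $\vartheta : [0,\ell] \to [0,\frac{\pi}{2}]$ that agrees with $\theta$ near both endpoints, and define $F_j : S^n \to \RR^{n+1}$ by
$$F_j \big( \sin \vartheta(s) \, \xi, \, \cos \vartheta(s) \, \eta \big) = e^{\tau(s)} \big( \sin \theta(s) \, \xi, \, \cos \theta(s) \, \eta \big).$$
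This map is equivariant under $O(p+1) \times O(q+1)$.

\begin{claim}
\label{claim:smooth}
$F_j$ is a smooth immersion without umbilic points.
\end{claim}
\begin{proof}
For $0<s<\ell$, this follows from Proposition~\ref{prop:umbilic}. Near $s=0$, Proposition~\ref{prop:axis} gives
$$\frac{d\tau}{d\theta} = \frac{u}{\sqrt{1-u^2}} = \frac{\theta \, v(\theta^2)}{\sqrt{1 - \theta^2 v(\theta^2)^2}}.$$
Hence $\tau = T(\theta^2)$ for a smooth function $T$, and $F_j(z) = e^{T(\theta(z)^2)} z$ near the set $\{ \theta = 0 \} \subset S^n$. The function $\theta^2$ is smooth on $S^n$ near this set, so $F_j$ is a smooth radial graph there. It has no umbilic point on $\{ \theta = 0 \}$, because $\rho$ has a positive limit. The same argument applies at $s = \ell$.
\end{proof}

\begin{claim}
\label{claim:willmore}
$F_j$ is a Willmore hypersurface.
\end{claim}
\begin{proof}
This is an instance of symmetric criticality~\cite{P}. We continue to work in the cylinder. Since $F_j$ has no umbilic points, the first variation of $\WW$ under a variation with normal speed $h$ has the form $\int_{S^n} \mathcal{E} h \, d\mu$, where $\mathcal{E}$ is a smooth function built from the second fundamental form and its derivatives. By equivariance, $\mathcal{E}$ depends only on $s$.

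Let $h(s)$ be smooth with compact support in $(0,\ell)$. For small $\varepsilon$, the curve $(\tau,\theta) + \varepsilon h \nu$, parametrized by arc length, defines an element of $\PP_j$. Minimality gives $\int_0^\ell \mathcal{E} h w \, ds = 0$. So $\mathcal{E}$ vanishes for $0<s<\ell$, and by continuity it vanishes on $S^n$.
\end{proof}

\begin{claim}
\label{claim:immersed}
$F_j$ is not an embedding.
\end{claim}
\begin{proof}
Suppose the profile curve is simple. Extend it from its final point across the edge $\theta = \frac{\pi}{2}$, make a half turn toward increasing $\tau$, cross the strip along a segment on which $\tau$ is a large constant, and make a second half turn to join the initial point. This can be done so that the resulting closed $C^1$ curve in the $(\tau,\theta)$-plane is simple. Its tangent angle increases by $2 \pi (j+1)$. The theorem of turning tangents says that this number is $\pm 2 \pi$, which is false for $j \geq 1$. So the profile curve has a double point, and therefore $F_j$ does too.
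\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Claims~\ref{claim:smooth}, \ref{claim:willmore}, and~\ref{claim:immersed} show that $F_j$ is a smooth Willmore immersion satisfying~(1). Part~(2) is Claim~\ref{claim:inf}. For part~(3), note that the Euclidean unit normal is
$$(\sin \beta \, \xi, \, \cos \beta \, \eta), \qquad \beta = \theta - \varphi,$$
and that $\beta$ runs from $0$ to $\frac{\pi}{2} - 2 \pi j$. Pulling back the volume form of $S^n$, we find that the degree of the Gauss map is
$$\left( \int_0^{\pi/2} \sin^p \beta \cos^q \beta \, d\beta \right)^{-1} \int_0^{\pi/2 - 2 \pi j} \sin^p \beta \cos^q \beta \, d\beta.$$
When $p$ and $q$ are even, this equals $1-4j$.

Since $\WW$ is M\"obius invariant and $\WW(F_j) \to \infty$, infinitely many of the $F_j$ are pairwise inequivalent. If $n \geq 5$ is odd, we take $p=2$ and $q=n-3$. The degree of the Gauss map is invariant under regular homotopy, so the $F_j$ then lie in distinct regular homotopy classes.
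\end{proof}


\section{Appendix: Smoothness at a Singular Point}

The following fact about equations of Briot--Bouquet type is standard. We include a proof of the version used in Section~\ref{axes}.

\begin{lemma}
\label{lemma:appendix}
Let $f(t,U)$ be a smooth $\RR^m$-valued function near $(0,U_0) \in \RR \times \RR^m$. Suppose that $f(0,U_0) = 0$ and that no eigenvalue of $A = D_U f(0,U_0)$ has positive real part. If $U$ solves $t U' = f(t,U)$ for small $t>0$ and $U - U_0 = O(t^{1/2})$, then $U$ is smooth up to $t=0$.
\end{lemma}
\begin{proof}
Fix an integer $r \geq 1$. The matrix $iI - A$ is invertible for every integer $i \geq 1$. We can therefore solve successively for the coefficients of a polynomial $Q$ of degree at most $r$ with $Q(0) = U_0$ and $t Q' - f(t,Q) = O(t^{r+1})$. The difference $Y = U - Q$ satisfies
\begin{equation}
\label{Y:eq}
t Y' = B(t,Y) Y + t^{r+1} g(t),
\end{equation}
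where $B$ and $g$ are smooth and $B(0,0) = A$.

Choose an inner product on $\RR^m$ for which $\langle AY, Y \rangle \leq \frac{1}{8} |Y|^2$. Then, for small $t$, we have $t |Y|' \leq \frac{1}{4} |Y| + C t^{r+1}$ almost everywhere, where $C$ now depends on $f$ and $r$. That is,
$$\left( t^{-1/4} |Y| \right)' \leq C t^{r - 1/4}.$$
Since $Y = O(t^{1/2})$, we may integrate from $0$, and we obtain $Y = O(t^{r+1})$.

Suppose now that $i \leq r$ and that $Y^{(l)} = O(t^{r+1-l})$ for all $l \leq i$. Then the derivatives of $B(t,Y(t))$ up to order $i$ are bounded. Differentiating~(\ref{Y:eq}) $i$ times gives $t Y^{(i+1)} = O(t^{r+1-i})$. By induction, $Y^{(l)} = O(t^{r+1-l})$ for all $l \leq r+1$, and so $U = Q + Y$ is of class $C^r$ up to $t=0$. As $r$ was arbitrary, $U$ is smooth.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AGM} J.~Arroyo, O.~J. Garay, and J.~J. Menc\'ia, \emph{Closed free hyperelastic curves in the hyperbolic plane and Chen--Willmore rotational hypersurfaces}, Israel J. Math. \textbf{138} (2003), 171--187.

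\bibitem{B} R.~L. Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential Geom. \textbf{20} (1984), 23--53.

\bibitem{C} B.-Y. Chen, \emph{Some conformal invariants of submanifolds and their applications}, Boll. Un. Mat. Ital. (4) \textbf{10} (1974), 380--385.

\bibitem{DDG} A.~Dall'Acqua, K.~Deckelnick, and H.-Ch. Grunau, \emph{Classical solutions to the Dirichlet problem for Willmore surfaces of revolution}, Adv. Calc. Var. \textbf{1} (2008), 379--397.

\bibitem{GLW} Z.~Guo, H.~Li, and C.~P. Wang, \emph{The second variational formula for Willmore submanifolds in $S^n$}, Results Math. \textbf{40} (2001), 205--225.

\bibitem{H} W.-Y. Hsiang, \emph{Generalized rotational hypersurfaces of constant mean curvature in the Euclidean spaces. I}, J. Differential Geom. \textbf{17} (1982), 337--356.

\bibitem{HTY} W.-Y. Hsiang, Z.-H. Teng, and W.-C. Yu, \emph{New examples of constant mean curvature immersions of $(2k-1)$-spheres into Euclidean $2k$-space}, Ann. of Math. (2) \textbf{117} (1983), 609--625.

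\bibitem{LS1} J.~Langer and D.~A. Singer, \emph{Curves in the hyperbolic plane and mean curvature of tori in $3$-space}, Bull. London Math. Soc. \textbf{16} (1984), 531--534.

\bibitem{LS2} J.~Langer and D.~A. Singer, \emph{Curve straightening and a minimax argument for closed elastic curves}, Topology \textbf{24} (1985), 75--88.

\bibitem{L} H.~Li, \emph{Willmore hypersurfaces in a sphere}, Asian J. Math. \textbf{5} (2001), 365--377.

\bibitem{P} R.~S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. \textbf{69} (1979), 19--30.

\bibitem{PW} F.~J. Pedit and T.~J. Willmore, \emph{Conformal geometry}, Atti Sem. Mat. Fis. Univ. Modena \textbf{36} (1988), 237--245.

\bibitem{TY} Z.~Tang and W.~Yan, \emph{New examples of Willmore submanifolds in the unit sphere via isoparametric functions}, Ann. Global Anal. Geom. \textbf{42} (2012), 403--410.

\bibitem{W} C.~P. Wang, \emph{Moebius geometry of submanifolds in $S^n$}, Manuscripta Math. \textbf{96} (1998), 517--534.

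\end{thebibliography}

\end{document}
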